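\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{ass}[theo]{Assumption}
\newtheorem{rem}[theo]{Remark}
\newtheorem{fact}{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\lin}{{\rm lin}}
\newcommand{\res}{{\rm res}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Quasi-rectification: the complete equation]{Interferences through quasi-rectification:\\ the complete nonlinear equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

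\begin{abstract}
Carles and Cheverry have shown that an oscillating source, acting for a long time on a wave with a bounded dispersion relation, creates interferences on a lattice. Their nonlinear results concern the first Picard iterate of a localized nonlinearity. This article treats the complete equation, for any polynomial nonlinearity of at most critical size, with or without localization. Uniformly in space and time, the solution is a sum of narrow pulses, each governed by a nonlinear profile equation. The description holds exactly as long as the solution stays bounded. For the critical Kerr nonlinearity this means on every bounded interval of slow time, whereas for the resonant quadratic nonlinearity boundedness can fail.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Subsection~\ref{ss:toy} exhibits the relevant scales on an explicit example. Subsection~\ref{ss:model} sets up the dispersive problem and recalls what is known about it. Subsection~\ref{ss:results} contains our two main results, Theorems~\ref{th:main} and~\ref{th:life}, and the plan of the text.

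\subsection{A toy model}\label{ss:toy}
Throughout, $\eps>0$ is small and
\[
\varphi(t,x):=t-xt+\gamma(\cos t-1),\qquad 0<\gamma<1/4 .
\]
To observe a wave $u$ during times of order $1/\eps$, we write
\begin{equation}\label{eq:scale}
u(t,x)=\eps e^{it/\eps}U(T,z),\qquad T=\eps t,\qquad z=x/\eps .
\end{equation}
Take $\partial_tu-i\eps^{-1}u=\eps^{3/2}e^{i\varphi/\eps}$ with $u_{|t=0}=0$. Expanding $e^{i\gamma\cos t/\eps}$ in Fourier series, with $J_n$ the Bessel functions, gives the exact formula
\[
U(T,z)=\sum_{n\in\ZZ}A_n\int_0^Te^{-i\sigma(z-n)/\eps}\,d\sigma,\qquad A_n=\eps^{-1/2}e^{-i\gamma/\eps}\,i^nJ_n(\gamma/\eps).
\]
For each fixed $n$, the coefficient $A_n$ is bounded and does not tend to zero with $\eps$.

\begin{fact}
The source creates a pulse of height $\cO(1)$ at every integer $n$. The shape of this pulse is seen in the variable $y=(z-n)/\eps$.
\end{fact}

The value of $U$ at a lattice point does not obey a closed equation once dispersion is present. We will see that the whole pulse does.

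\subsection{The dispersive model}\label{ss:model}
Motivated by magnetized plasmas and by nuclear magnetic resonance, Carles and Cheverry \cite{CC} introduced the problem
\begin{equation}\label{eq:u}
\partial_tu-\frac i\eps p(\eps D_x)u=F_L+F_{NL},\qquad u_{|t=0}=0,\qquad x\in\RR,
\end{equation}
where $D_x=-i\partial_x$ and $u$ is complex valued. The next three assumptions are in force in the whole text. They contain those of the two main theorems of \cite{CC}.

\begin{ass}[The symbol]\label{a:p}
The function $p\in C^2(\RR;\RR)$ satisfies $p(\xi)\to1$ and $\xi^4p''(\xi)\to\ell\in\RR$ as $|\xi|\to\infty$.
\end{ass}

Set $\kappa:=\ell/6$ and $\jb\xi:=(1+\xi^2)^{1/2}$. Integrating twice, we find
\begin{equation}\label{eq:p}
|\partial_\xi^i(p-1)|\le C\jb\xi^{-2-i}\quad(i\le2),\qquad
\mu(R):=\sup_{|\xi|\ge R}\big|\xi^2(p(\xi)-1)-\kappa\big|\underset{R\to\infty}{\longrightarrow}0 .
\end{equation}
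Errors will be measured by
\[
\delta_\eps:=\eps^{1/10}+\mu(\eps^{-1/2})^{1/2}=o(1).
\]
For the whistler symbol of \cite{CC}, we have $\mu(R)=\cO(R^{-2})$, so that $\delta_\eps=\cO(\eps^{1/10})$.

\begin{ass}[The source]\label{a:F}
The term $F_L$ is a finite sum
\[
F_L=\eps^{3/2}\sum_{m\in\ZZ\setminus\{0\}}a_m(\eps t,t,x)e^{im\varphi(t,x)/\eps},\qquad a_m\in C_b^\infty(\RR^3).
\]
The $a_m$ vanish for $|x|\ge r$, where $r<\gamma$. For $t$ larger than some $t_s$, we have $a_1(T,t,x)=\underline a(T,t,x)$, where $\underline a$ is $2\pi$-periodic in $t$.
\end{ass}

\begin{ass}[The nonlinearity]\label{a:N}
There is a finite set $J$ of indices $j=(j_1,j_2,\omega)\in\NN^2\times\RR$, with $j_1+j_2\ge2$, such that
\[
F_{NL}=\sum_{j\in J}\eps^{2-j_1-j_2}\,c^\eps_j(\eps t,x/\eps)\,e^{i\omega t/\eps}P_j(u),\qquad P_j(u):=u^{j_1}\bar u^{j_2}.
\]
The families $(c_j^\eps)_\eps$ are bounded in $C_b^\infty(\RR^2)$.
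\end{ass}

As in \cite{CC}, the number $\mathfrak g_j:=\omega+j_1-j_2$ is the \emph{gauge parameter}. The set of resonant indices is $J_\res:=\{j\in J:\mathfrak g_j=1\}$. Constant coefficients $c_j^\eps$ are allowed. The choice made in \cite{CC} is
\begin{equation}\label{eq:cCC}
c^\eps_j(T,z)=\lambda\,\eps^{\nu+j_1+j_2-2}\,\chi(3-2T/\cT)\,\chi(\eps^{1-\iota}z/r),\qquad \nu+j_1+j_2\ge2,
\end{equation}
with $\iota\in[0,1]$. Here $\chi\ge0$ is smooth, supported in $[-1,1]$, and equal to $1$ near $0$. In \cite{CC}, the source stops at $T=\cT$, before the nonlinearity starts.

Let $U^\lin$ be the solution when $F_{NL}=0$, and let $U^{(1)}$ be the next Picard iterate. The results of \cite{CC} are as follows.
\begin{itemize}
\item Theorem 1.3 there gives the pointwise asymptotics of $U^\lin$ for $T\in[\cT,2\cT]$. It also shows that $U^{(1)}-U^\lin=o(1)$ for subcritical or nonresonant terms, with the restriction $\iota=1$ in the critical case $\mathfrak g=0$.
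\item Theorem 1.4 there computes $U^{(1)}-U^\lin$ for the resonant term $e^{-it/\eps}u^2$, provided $(13-\sqrt{89})/8<\iota<1$.
\end{itemize}
The closing remarks of \cite{CC} leave three questions open: weaker localizations, the critical cubic nonlinearity, and the equation \eqref{eq:u} itself. The later work of Cheverry and Farhat \cite{CF} deals with stiff oscillating sources in differential and Hamilton--Jacobi equations. We know of no earlier result on these three questions.

\subsection{Statement of main results}\label{ss:results}
For $n\in\ZZ$, define
\begin{equation}\label{eq:B}
B_n(T,x):=\frac1{2\pi\sqrt\eps}\int_0^{2\pi}\underline a(T,t,x)e^{i\gamma(\cos t-1)/\eps-int}dt,\qquad A_n(T):=B_n(T,\eps n).
\end{equation}
The function $A_n$ vanishes unless $n\in\ZZ_\eps:=\{n\in\ZZ:|\eps n|\le r\}$. For $n\in\ZZ_\eps$, the \emph{profile} $V_n(T,y)$ is the solution of
\begin{equation}\label{eq:V}
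\partial_TV_n-i\kappa D_y^{-2}V_n=A_n(T)e^{-iTy}+\sum_{j\in J_\res}c_j^\eps(T,n)P_j(V_n),\qquad V_{n|T=0}=0 .
\end{equation}
This equation is understood in the integral form \eqref{eq:Vint}, and it is locally well-posed in $H^1(\RR)$. It involves $\eps$ only through its coefficients, which are uniformly bounded with their derivatives.

\begin{theo}[The complete nonlinear equation]\label{th:main}
Fix $T_0>0$ and $R>0$. There exist $\eps_0>0$ and $C>0$ with the following property. Let $\eps\le\eps_0$ and $T_1\le T_0$, and assume one of the two conditions:
\begin{itemize}
\item[(i)] all the profiles $V_n$ exist on $[0,T_1]$ and satisfy $|V_n|\le R$;
\item[(ii)] the solution $U$ of \eqref{eq:scale}--\eqref{eq:u} exists on $[0,T_1]$ and satisfies $|U|\le R$.
\end{itemize}
Then both conditions hold with $R+1$ in place of $R$, and
\begin{equation}\label{eq:main}
\sup_{0\le T\le T_1}\ \sup_{z\in\RR}\ \Big|U(T,z)-\sum_{n\in\ZZ_\eps}V_n\Big(T,\frac{z-n}\eps\Big)\Big|\le C\delta_\eps .
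\end{equation}
Moreover, $|V_n(T,y)|\le C\jb y^{-2/3}$, and for $T\le T_1$ we have:
\begin{itemize}
\item \emph{Constructive interferences.} $|U(T,n)-V_n(T,0)|\le C\delta_\eps$ for all $n\in\ZZ_\eps$.
\item \emph{Destructive interferences.} $|U(T,z)|\le C\jb{\operatorname{dist}(z,\ZZ)/\eps}^{-2/3}+C\delta_\eps$ for all $z\in\RR$.
\end{itemize}
\end{theo}

Since (i) and (ii) imply each other, the time interval cannot be improved: the description lasts as long as $U$ is of size $\cO(1)$. The second result tells when this happens. Put
\[
\alpha:=\max_{n\in\ZZ_\eps}\int_0^{T_0}|A_n|\,dT,\qquad \beta_j:=\max_{n\in\ZZ_\eps}\int_0^{T_0}|c_j^\eps(T,n)|\,dT .
\]

\begin{theo}[Life span]\label{th:life}
Fix $T_0>0$.
\begin{enumerate}
\item \emph{Small or nonresonant interactions.} If $\alpha+\sum_{j\in J_\res}\beta_jR^{j_1+j_2}<R$, then {\rm(i)} holds with $T_1=T_0$. In particular, suppose that $\beta_j\to0$ for all $j\in J_\res$, as when all terms are nonresonant or subcritical. Then, for small $\eps$, the solution exists on $[0,T_0]$ and
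\[
\|U-U^\lin\|_{L^\infty([0,T_0]\times\RR)}\le C\Big(\delta_\eps+\sum_{j\in J_\res}\beta_j\Big).
\]
\item \emph{Kerr nonlinearity.} Suppose that the only resonant term is $\eps^{-1}c^\eps|u|^2u$, with $\re c^\eps\le0$. Then {\rm(i)} holds with $T_1=T_0$, for some $R$ independent of $\eps$. No smallness is required, and the sign of $\operatorname{Im}c^\eps$ is arbitrary.
\item \emph{Quadratic nonlinearity.} Take the single term $j=(2,0,-1)$, with $c_j^\eps$ as in \eqref{eq:cCC}, $\lambda=1$ and $\nu=0$. If $\cT$ is large enough in terms of $\ell$ and $\chi$, there is a real amplitude $a_1$, satisfying the hypotheses of \cite{CC}, with the following property. Along $\eps=\gamma/(2\pi k)$, $k\to\infty$, the supremum of $|U|$ over the part of $[0,2\cT]\times\RR$ where it is defined tends to $+\infty$.
\end{enumerate}
\end{theo}

Thus Theorem 1.3(2) of \cite{CC} holds for the true solution, for all nonresonant gauges and without localization. On the other hand, by (3), Theorem 1.4 of \cite{CC} has no unconditional counterpart on $[\cT,2\cT]$ for the true solution. For the Picard iterate, all the restrictions can be removed.

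\begin{cor}[The first iterate]\label{cor}
Set $b_n(\sigma,s):=A_n(\sigma)e^{i\kappa(s-\sigma)/\sigma^2}$. Uniformly in $T\le T_0$ and $n\in\ZZ_\eps$, the difference $(U^{(1)}-U^\lin)(T,n)$ equals, up to $\cO(\delta_\eps)$,
\[
\sum_{j\in J_\res}\int_0^Tc_j^\eps(s,n)\int_{[0,s]^{j_1+j_2}}e^{i\kappa(T-s)/\Sigma^2}\prod_{i\le j_1}b_n(\sigma_i,s)\prod_{i>j_1}\overline{b_n(\sigma_i,s)}\,d\sigma\,ds,
\]
where $\Sigma:=\sum_{i\le j_1}\sigma_i-\sum_{i>j_1}\sigma_i$. For fixed $z\notin\ZZ$, the difference is $\cO(\delta_\eps)$.
\end{cor}

\begin{rem}[Comparison with the formulas of \cite{CC}]\label{rem:cc}
Suppose that $\underline a$ is $\pi$-periodic in $t$, and fix $n$. The stationary points $t=0$ and $t=\pi$ in \eqref{eq:B} give
\begin{equation}\label{eq:An}
A_n(T)=\cO(\eps)+\sqrt{\tfrac2{\pi\gamma}}\,e^{-i\gamma/\eps}\,\underline a(T,0,0)\times
\begin{cases}\cos(\gamma/\eps-\pi/4),&n\text{ even},\\ i\sin(\gamma/\eps-\pi/4),&n\text{ odd}.\end{cases}
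\end{equation}
For even $n$ we recover the linear formula of \cite{CC}, the overall sign of $F_L$ being absorbed in $a_m$. Our statements differ from the arXiv version of \cite{CC} on two points. First, interferences are also constructive at odd integers, so the destructive set is $\RR\setminus\ZZ$ and not $\RR\setminus2\ZZ$. The Abel summation used there runs over even indices, and it requires $e^{-2i\pi z}\ne1$. Second, since $p-1\sim\ell/(6\xi^2)$, the correlation factor is $\exp\big(+i\frac\ell6\frac{T-s}{(\sigma_1+\sigma_2)^2}\big)$.
\end{rem}

The proof needs an algebra of bounded functions on which the propagator is bounded uniformly in $\eps$. In geometric optics this role is often played by the Wiener algebra \cite{JMR,CDS}. It is too small here, because the phases of the emitted packets are not linear in $x$. We use instead the modulation space $M^{\infty,1}$ of Feichtinger and Sj\"ostrand \cite{Fe,Sj}. Its use for dispersive equations comes from \cite{WZG,BGOR,BO}. On $M^{\infty,1}$, our estimate for the propagator is uniform only above the frequency $\eps^{-1/2}$. The key observation is that each unit band of frequencies carries an $L^2$ norm $\cO(\eps^{1/2})$, that products preserve this property, and that it exactly pays for the $\eps^{-1/2}$ remaining bands. Describing a solution by decaying profiles is in the spirit of the theory of short pulses \cite{AR}.

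Section~\ref{s:setting} prepares the equations and studies the profiles. Section~\ref{s:lin} is the linear analysis. Section~\ref{s:nl} proves Theorem~\ref{th:main} and Corollary~\ref{cor}, and Section~\ref{s:life} proves Theorem~\ref{th:life}.

\section{General setting}\label{s:setting}
We write the two evolution problems in integral form, and we collect the properties of the profiles. From now on, $\eps$ is small enough and all slow times lie in $[0,T_0]$. The constants $C$ may depend on the data, on $T_0$ and on $R$, but never on $\eps$, $n$ or $T_1$. We use $\hat f(\xi)=\int e^{-iz\xi}f(z)\,dz$, and $\|\cdot\|_q$ is the norm of $L^q(\RR)$.

\subsection{The evolution equations}
Let $L:=\eps^{-2}(p(D_z)-1)$ and $S(T):=e^{iTL}$. Under \eqref{eq:scale}, the problem \eqref{eq:u} becomes
\begin{equation}\label{eq:Uint}
U(T)=U^\lin(T)+\int_0^TS(T-s)\cN(s,U(s))\,ds,\qquad U^\lin(T)=\sum_m\int_0^TS(T-s)f_m(s)\,ds .
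\end{equation}
Here, with $\theta_m(t):=(m-1)t+m\gamma(\cos t-1)$,
\begin{align*}
f_m(s,z)&:=\eps^{-1/2}a_m(s,s/\eps,\eps z)\,e^{i\theta_m(s/\eps)/\eps}\,e^{-imsz/\eps},\\
\cN(s,U)&:=\sum_{j\in J}e^{i(\mathfrak g_j-1)s/\eps^2}c_j^\eps(s,\cdot)P_j(U).
\end{align*}
Let $S_0(T)$ be the Fourier multiplier with symbol $e^{i\kappa T/\eta^2}$. It is a strongly continuous unitary group on each $H^k(\RR)$. The meaning of \eqref{eq:V} is
\begin{equation}\label{eq:Vint}
V_n(T)=V_n^\lin(T)+\int_0^TS_0(T-s)N_n(s)\,ds,\qquad N_n(s):=\sum_{j\in J_\res}c^\eps_j(s,n)P_j(V_n(s)),
\end{equation}
where $V_n^\lin:=Y_0$ and, omitting the index $n$,
\[
Y_{T'}(T,y):=\int_{T'}^TA_n(\sigma)e^{i\kappa(T-\sigma)/\sigma^2}e^{-i\sigma y}\,d\sigma .
\]
The Fourier transform of $Y_{T'}(T)$ is supported in $[-T,-T']$ and bounded by $2\pi\sup|A_n|$. The formula \eqref{eq:Vint} can be restarted at any time $T'$:
\begin{equation}\label{eq:restart}
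V_n(T)=S_0(T-T')V_n(T')+Y_{T'}(T)+\int_{T'}^TS_0(T-s)N_n(s)\,ds .
\end{equation}

Recall the tame estimate $\|P_j(V)\|_{H^k}\le C(\|V\|_\infty)\|V\|_{H^k}$. By the contraction principle, \eqref{eq:Uint} and \eqref{eq:Vint} have unique maximal solutions, continuous with values in $H^k$ for all $k\ge1$. Each of them can be continued as long as it is bounded in $L^\infty$.

\subsection{Oscillatory integrals}
We use van der Corput's lemma \cite[Ch.~VIII, \S1]{St}. For a real phase $\Psi$ on an interval $I$, we have $|\int_Ie^{i\Psi}|\le C\lambda^{-1/2}$ if $|\Psi''|\ge\lambda$, and $|\int_Ie^{i\Psi}|\le C\lambda^{-1}$ if $\Psi'$ is monotone and $|\Psi'|\ge\lambda$. A bound valid on all subintervals remains true with an amplitude $b$, at the cost of a factor $\|b\|_\infty+\|b'\|_1$.

\begin{lem}[The coefficients]\label{l:B}
Let $r':=(r+\gamma)/2$. For every derivative $\partial=\partial_T^i\partial_x^k$, uniformly in $(T,x)$,
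\[
|\partial B_n|\le C\ \text{ if }|\eps n|\le r',\qquad \sum_{n\in\ZZ}|\partial B_n|^2\le C/\eps .
\]
\end{lem}
\begin{proof}
The second bound is Parseval's identity. For the first, the phase $\Phi=\gamma\cos t-\eps nt$ satisfies $|\Phi'|+|\Phi''|\ge\gamma-r'$. Cut $[0,2\pi]$ into a bounded number of intervals on which $\Phi'$ is monotone and one of $|\Phi'|$, $|\Phi''|$ is at least $(\gamma-r')/2$. Then apply van der Corput's lemma to $\Phi/\eps$.
\end{proof}

The second estimate below is of the type found by Kenig, Ponce and Vega \cite{KPV}.

\begin{lem}\label{l:osc}
Let $t,y\in\RR$ and $\beta\ge0$. Let $I\subset(0,\infty)$ be a compact interval on which $\beta\sigma\le1$, and set $\Psi(\sigma):=y\sigma+t(\sigma^{-2}-\beta\sigma^{-1})$. Then, with an absolute constant,
\[
\Big|\int_Ie^{i\Psi}d\sigma\Big|\le C\big(|t|^{1/6}|y|^{-2/3}+|y|^{-1}\big),\qquad\Big|\int_Ie^{i\Psi}\frac{d\sigma}{\sigma^2}\Big|\le C|t|^{-1/2}.
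\]
\end{lem}
\begin{proof}
By conjugation, we may assume $t\ge0$. On $I$, we have $\Psi''\ge4t\sigma^{-4}$ and $|\Psi'-y|\le2t\sigma^{-3}$. Split $I$ at $\sigma=(4t/|y|)^{1/3}$. The second derivative test on the left part, and the first derivative test on the right part, give the first bound.

For the second bound, use $v=1/\sigma\ge\beta$ as a variable. The phase becomes $y/v+t(v^2-\beta v)$. If $y\ge0$, its second derivative is at least $2t$. If $y<0$, its first derivative is at least $tv$ and has at most two intervals of monotonicity, and we split the integral at $v=t^{-1/2}$.
\end{proof}

\begin{lem}[The limiting group]\label{l:ker}
We have $S_0(t)g=g+k_t*g$, where $\|k_t\|_2\le Ct^{1/4}$ and $|k_t(y)|\le C\jb y^{-2/3}$. For each $y$, the functions $t\mapsto k_t(y)$ and $T\mapsto Y_{T'}(T,y)$ are absolutely continuous. Moreover,
\[
|\partial_tk_t|\le Ct^{-1/2},\qquad |Y_{T'}|\le C\jb y^{-2/3},\qquad|\partial_TY_{T'}|\le CT^{-1/2}.
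\]
\end{lem}
\begin{proof}
The function $\hat k_t=e^{i\kappa t/\eta^2}-1$ is bounded in $L^1$, and its $L^2$ norm is $C|\kappa t|^{1/4}$. Restrict the Fourier inversion integral to $a\le|\eta|\le1/a$. Apply Lemma~\ref{l:osc} with $\beta=0$ to this integral and to its derivative in $t$, and let $a\to0$. This proves the claims about $k_t$.

The phase of $Y_{T'}$ is that of Lemma~\ref{l:osc}, with $t=\kappa T$, $\beta=1/T$, and $-y$ in place of $y$. For $T'>0$, the derivative $\partial_TY_{T'}$ is $A_n(T)e^{-iTy}$ plus the same integral with the weight $i\kappa\sigma^{-2}$. Since $A_n$ is bounded in $C^1$, the bounds follow. The case $T'=0$ is obtained in the limit.
\end{proof}

\subsection{Estimates on the profiles}

\begin{lem}\label{l:prof}
Assume {\rm(i)}, and let $V=V_n$. For all $j\in J$ and $T,T'\le T_1$,
\begin{gather}
\|V(T)\|_{H^4}+\|P_j(V(T))\|_{W^{4,1}}+\|\jb\eta^2\hat V(T)\|_\infty\le C,\label{eq:p1}\\
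|V(T,y)|\le C\jb y^{-2/3},\label{eq:p2}\\
\|P_j(V(T))-P_j(V(T'))\|_1\le C|T-T'|^{1/4}.\label{eq:p3}
\end{gather}
The same estimates hold for $V_n^\lin$ on $[0,T_0]$.
\end{lem}
\begin{proof}
The $H^4$ bound comes from the tame estimate and Gronwall's lemma. The product of two $H^4$ functions is in $W^{4,1}$, and $P_j$ has degree at least two. This bounds $P_j(V)$ in $W^{4,1}$. Taking the Fourier transform of \eqref{eq:Vint} completes the proof of \eqref{eq:p1}.

For $K\ge1$, let $w(y):=\min(\jb y^{2/3},K)$. We have $w(y)\le w(y')+\jb{y-y'}^{2/3}$ and $|N_n|\le C|V|^2$. Hence
\[
\|w\,(k_t*N_n)\|_\infty\le\|\jb y^{2/3}k_t\|_\infty\|N_n\|_1+C\|k_t\|_2\|V\|_2\|wV\|_\infty\le C(1+\|wV\|_\infty).
\]
Also $\|wN_n\|_\infty\le C\|wV\|_\infty$. Gronwall's lemma bounds $\|wV\|_\infty$ independently of $K$, which is \eqref{eq:p2}.

For $h=T-T'>0$, the formula \eqref{eq:restart} gives
\[
\|V(T)-V(T')\|_2\le C\big(\|k_h\|_2\|\hat V(T')\|_\infty+h^{1/2}+h\big)\le Ch^{1/4}.
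\]
The Cauchy--Schwarz inequality then yields \eqref{eq:p3}. Finally, $V_n^\lin$ is the profile for a vanishing nonlinearity, and it is bounded by $T_0\sup|A_n|$.
\end{proof}

\section{Linear analysis}\label{s:lin}
Subsection~\ref{ss:alg} introduces the algebra in which we work. Subsection~\ref{ss:pack} describes how $S$ acts on wave packets and on sums of pulses. Subsection~\ref{ss:Ulin} computes $U^\lin$.

\subsection{An adapted algebra}\label{ss:alg}
Fix a real even $\psi\in C_c^\infty((-1,1))$ with $\sum_{k\in\ZZ}\psi(\xi-k)=1$, and set $\Box_k:=\psi(D_z-k)$. For a bounded function $U$, define
\[
\|U\|_\cM:=\sum_{k\in\ZZ}\|\Box_kU\|_\infty,\qquad\|U\|_X:=\|U\|_\cM+\eps^{-1/2}\sup_{k\in\ZZ}\|\Box_kU\|_2 .
\]
These norms are invariant under complex conjugation, and
\[
\|U\|_\infty\le\|U\|_\cM\le C\|\hat U\|_1\le C\|U\|_{H^1}.
\]
We will use Bernstein's inequality $\|\Box_kU\|_\infty\le C\|\Box_kU\|_2$. We will also use the Carlson--Beurling inequality: a Fourier multiplier $m(D)$ has norm at most $C\|m\|_2^{1/2}\|m'\|_2^{1/2}$ on every $L^q$. For $g\in W^{N,q}$, it implies
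\begin{equation}\label{eq:loc}
\|\Box_k(e^{i\xi z}g)\|_q\le C\jb{k-\xi}^{-N}\|g\|_{W^{N,q}} .
\end{equation}
Indeed, for $|k-\xi|\ge2$, apply the multiplier $\zeta^{-N}\psi(\zeta+\xi-k)$ to $D^Ng$. In particular, the coefficients $c_j^\eps(s,\cdot)$ are bounded in $\cM$.

\begin{prop}\label{p:alg}
We have
\begin{gather}
\|UW\|_\cM\le C\|U\|_\cM\|W\|_\cM,\qquad\|UW\|_X\le C\|U\|_\cM\|W\|_X,\label{eq:prod}\\
\|\Box_kS(T)U\|_\infty\le C\big(1+\eps^{-1}\jb k^{-2}\big)\|\Box_kU\|_\infty,\label{eq:block}\\
\|S(T)U\|_X\le C\|U\|_X .\label{eq:SX}
\end{gather}
\end{prop}
\begin{proof}
The term $\Box_k(\Box_lU\,\Box_{l'}W)$ vanishes unless $|k-l-l'|\le2$. So, for $q\in\{2,\infty\}$,
\[
\|\Box_k(UW)\|_q\le C\sum_{|i|\le2}\sum_l\|\Box_lU\|_\infty\|\Box_{k-l+i}W\|_q ,
\]
which gives \eqref{eq:prod}.

For \eqref{eq:block}, we remove the affine part of the phase, as in \cite{BGOR}. Let $\tilde\psi\in C_c^\infty$ be equal to $1$ on $[-1,1]$. Up to a translation and a constant of modulus one, $S(T)$ acts on $\Box_kU$ through the multiplier
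\[
m(\xi)=\tilde\psi(\xi-k)\exp\big(iT\eps^{-2}[p(\xi)-p(k)-p'(k)(\xi-k)]\big).
\]
By \eqref{eq:p}, we have $\|m\|_2\le C$ and $\|m'\|_2\le C(1+\eps^{-2}\jb k^{-4})$. This proves \eqref{eq:block}.

The group $S(T)$ preserves each $\|\Box_kU\|_2$. For $|k|>\eps^{-1/2}$, the factor in \eqref{eq:block} is bounded. For the other bands, Bernstein's inequality gives
\[
\sum_{|k|\le\eps^{-1/2}}\|\Box_kS(T)U\|_\infty\le C\eps^{-1/2}\sup_k\|\Box_kU\|_2\le C\|U\|_X .
\]
This proves \eqref{eq:SX}.
\end{proof}

\subsection{Wave packets and pulses}\label{ss:pack}
By an \emph{amplitude} we mean a function $g\in W^{6,\infty}(\RR)$ supported in $|z|\le1/\eps$. We write $[g]:=\|g\|_{W^{6,\infty}}$ and $e_\eta(z):=e^{i\eta z/\eps}$. By \eqref{eq:loc},
\begin{equation}\label{eq:amp}
\|\Box_k(e_\eta g)\|_\infty+\eps^{1/2}\|\Box_k(e_\eta g)\|_2\le C\jb{k-\eta/\eps}^{-6}[g].
\end{equation}
Define
\[
w_\eps(\eta):=\min\big(\eps^{-1/2},1+\eps\eta^{-2}\big),\qquad d_\eps(\eta):=\min\big(w_\eps(\eta),\ \eps|\eta|^{-3}+\mu(|\eta|/\eps)\eta^{-2}\big).
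\]

\begin{lem}[One wave packet]\label{l:pack}
For every amplitude $g$ and every $\eta\ne0$,
\begin{gather}
\|S(T)(e_\eta g)\|_\cM+\eta^2\|S(T)L(e_\eta g)\|_\cM\le Cw_\eps(\eta)[g],\label{eq:k1}\\
\|S(T)(e_\eta g)-e^{i\kappa T/\eta^2}e_\eta g\|_\cM\le Cd_\eps(\eta)[g].\label{eq:k2}
\end{gather}
Moreover, $\int_\RR d_\eps(\eta)\,d\eta\le C\delta_\eps$.
\end{lem}
\begin{proof}
Put $\xi=\eta/\eps$. We repeatedly use the inequality $\jb k^{-1}\le C\jb\xi^{-1}\jb{k-\xi}$. By \eqref{eq:p}, the operator $L$ acts on the $k$-th band, in $L^2$ and in $L^\infty$, with norm at most
\[
C\eps^{-2}\jb k^{-2}\le C\eta^{-2}\jb{k-\xi}^2 .
\]
The factor in \eqref{eq:block} is at most $C(1+\eps\eta^{-2})\jb{k-\xi}^2$. Summing \eqref{eq:amp} over $k$ gives \eqref{eq:k1} with the weight $1+\eps\eta^{-2}$. Using instead Bernstein's inequality and the $L^2$ part of \eqref{eq:amp} gives \eqref{eq:k1} with the weight $\eps^{-1/2}$. In particular, \eqref{eq:k2} holds with $w_\eps$ in place of $d_\eps$.

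Next, the multiplier
\[
m(\zeta)=\tilde\psi(\zeta-k)\big(e^{iT\eps^{-2}(p(\zeta)-1)}-e^{iT\eps^{-2}(p(\xi)-1)}\big)
\]
satisfies $|m|+|m'|\le C\eps^{-2}\jb\xi^{-3}\jb{k-\xi}^4\le C\eps|\eta|^{-3}\jb{k-\xi}^4$. In addition,
\[
|\eps^{-2}(p(\xi)-1)-\kappa\eta^{-2}|\le\mu(|\xi|)\eta^{-2}.
\]
With \eqref{eq:amp}, these two bounds complete the proof of \eqref{eq:k2}.

Finally, the integral of $w_\eps$ over $|\eta|\le\delta_\eps$ is $\cO(\delta_\eps+\eps^{1/4})$. Since $\delta_\eps/\eps\ge\eps^{-1/2}$, the integral of $d_\eps$ over $|\eta|\ge\delta_\eps$ is $\cO\big(\eps\delta_\eps^{-2}+\mu(\eps^{-1/2})\delta_\eps^{-1}\big)=\cO(\delta_\eps)$.
\end{proof}

Fix $\vartheta\in C_c^\infty((-\frac12,\frac12);[0,1])$, equal to $1$ on $[-\frac14,\frac14]$. For a family $V=(V_n)_{n\in\ZZ_\eps}$ of functions of $y$, set
\[
\cC V(z):=\sum_{n\in\ZZ_\eps}\vartheta(z-n)V_n\Big(\frac{z-n}\eps\Big),\qquad\|V\|_*:=\max_n\|\jb\eta^2\hat V_n\|_\infty .
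\]
The terms of this sum have disjoint supports. The group $S_0$ acts on families componentwise.

\begin{lem}[A sum of pulses]\label{l:comb}
We have
\begin{gather}
\|\cC V\|_\cM\le C\int\max_n|\hat V_n(\eta)|\,d\eta,\qquad\|\cC V\|_X\le C\|V\|_*,\label{eq:c1}\\
\|S(T)\cC V-\cC S_0(T)V\|_\cM\le C\delta_\eps\|V\|_* .\label{eq:c2}
\end{gather}
\end{lem}
\begin{proof}
By Fourier inversion,
\[
\cC V=\int e_\eta g_\eta\,d\eta,\qquad g_\eta(z):=\frac1{2\pi}\sum_n\vartheta(z-n)e^{-i\eta n/\eps}\hat V_n(\eta).
\]
Each $g_\eta$ is an amplitude, with $[g_\eta]\le C\max_n|\hat V_n(\eta)|$. Integrate \eqref{eq:amp} in $\eta$, and note that $\int\jb{k-\eta/\eps}^{-6}d\eta=C\eps$. This gives \eqref{eq:c1}. Replacing $V$ by $S_0(T)V$ multiplies $g_\eta$ by $e^{i\kappa T/\eta^2}$. Thus \eqref{eq:c2} follows from Lemma~\ref{l:pack}.
\end{proof}

\subsection{The linear solution}\label{ss:Ulin}

\begin{prop}\label{p:lin}
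On $[0,T_0]$, we have $\|U^\lin\|_X\le C$ and $\|U^\lin-\cC V^\lin\|_\cM\le C\delta_\eps$.
\end{prop}
\begin{proof}
\emph{Step 1: bounds on the Fourier side.} Since $a_m$ is smooth and compactly supported in $x$,
\[
|\hat f_m(s,\xi)|\le C\eps^{-3/2}\jb{(\eps\xi+ms)/\eps^2}^{-2}.
\]
Integrating in $s$, and using $m\ne0$, we get $|\widehat{U^\lin}|\le C\eps^{1/2}$. Hence $\|\Box_kU^\lin\|_2\le C\eps^{1/2}$ for all $k$. In view of \eqref{eq:c1}, it remains to prove the second assertion.

Integrating in $\xi$ instead, we get $\|S(T-s)f_m(s)\|_\cM\le C\eps^{-1/2}$. So the times $s\le s_0:=\eps^{3/5}$ contribute $\cO(\eps^{1/10})$ to $U^\lin$. Now introduce
\[
f^\res(s):=e_{-s}\,g^\res(s),\qquad g^\res(s,z):=\sum_n\vartheta(z-n)A_n(s)e^{ins/\eps}.
\]
We have $[g^\res]\le C$ by Lemma~\ref{l:B}, and
\begin{equation}\label{eq:CVlin}
\cC V^\lin(T)=\int_0^Te^{i\kappa(T-s)/s^2}f^\res(s)\,ds .
\end{equation}
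The times $s\le s_0$ contribute $\cO(s_0)$ to this integral. We may therefore assume $T>s_0$ and restrict both integrals to $s\ge s_0$, where $s/\eps>t_s$.

\emph{Step 2: decomposition of the source.} We claim that, for $s\ge s_0$,
\begin{equation}\label{eq:dec}
f_m=\mathbf 1_{m=1}f^\res+\partial_s(e_{-ms}g_m)+e_{-ms}h_m,
\end{equation}
with amplitudes such that $[g_m(s)]\le C\eps|\log\eps|$ and $[h_m(s)]\le C\eps^{1/2}$.

Let $m\ne1$. Then $|m-1|\ge|m|/2$. For $|x|\le r$, it follows that
\[
|\theta_m'(t)-mx|\ge|m|(1/2-\gamma-r)>0 .
\]
Thus $b_m:=a_m/[i(\theta_m'(t)-mx)]$ belongs to $C_b^\infty(\RR^3)$. We obtain \eqref{eq:dec} with
\[
g_m=\eps^{3/2}e^{i\theta_m/\eps}b_m,\qquad h_m=-\eps^{1/2}e^{i\theta_m/\eps}(\eps\partial_Tb_m+\partial_tb_m),
\]
evaluated at $(T,t,x)=(s,s/\eps,\eps z)$.

Let $m=1$. By \eqref{eq:B}, we have $f_1=\sum_{n\in\ZZ}B_n(s,\eps z)e^{-is(z-n)/\eps}$. Set $\zeta(z):=i(1-\vartheta(z))/z$. This function and all its derivatives are $\cO(\jb z^{-1})$. Direct differentiation gives \eqref{eq:dec} with
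\begin{align*}
g_1&=\eps\sum_{n\in\ZZ}\zeta(z-n)B_n(s,\eps z)e^{ins/\eps},\\
h_1&=\sum_{n\in\ZZ}\Big(\vartheta(z-n)\big[B_n(s,\eps z)-B_n(s,\eps n)\big]-\eps\zeta(z-n)\partial_TB_n(s,\eps z)\Big)e^{ins/\eps}.
\end{align*}
The terms containing $\vartheta$ have disjoint supports and vanish unless $|\eps n|\le r'$. By Lemma~\ref{l:B}, their sum is $\cO(\eps)$ in $W^{6,\infty}$. The other terms vanish unless $|\eps z|\le r$. For such $z$, use the first bound of Lemma~\ref{l:B} when $|\eps n|\le r'$, and the Cauchy--Schwarz inequality otherwise:
\[
\sum_{n}\frac{|\partial B_n(s,\eps z)|}{\jb{z-n}}\le C|\log\eps|+C\eps^{-1/2}\Big(\sum_{|z-n|\ge(r'-r)/\eps}\jb{z-n}^{-2}\Big)^{1/2}\le C|\log\eps| .
\]
Hence $[g_1]+[h_1]\le C\eps|\log\eps|$, and the claim is proved.

\emph{Step 3: conclusion.} By \eqref{eq:k2} and \eqref{eq:CVlin}, we have
\[
\int_{s_0}^TS(T-s)f^\res(s)\,ds=\cC V^\lin(T)+\cO(\delta_\eps)\quad\text{in }\cM .
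\]
After an integration by parts, the last two terms of \eqref{eq:dec} contribute
\[
\Big[S(T-s)(e_{-ms}g_m)\Big]_{s=s_0}^{s=T}+\int_{s_0}^TS(T-s)\big(iL(e_{-ms}g_m)+e_{-ms}h_m\big)ds .
\]
By \eqref{eq:k1}, the $\cM$ norm of this expression is at most a constant times
\[
\Big(1+\frac\eps{s_0^2}\Big)\eps|\log\eps|+\int_{s_0}^{T_0}\Big(1+\frac\eps{s^2}\Big)\Big(\frac{\eps|\log\eps|}{s^2}+\eps^{1/2}\Big)ds=\cO(\eps^{1/5}|\log\eps|).
\]
This is $\cO(\delta_\eps)$, as required.
\end{proof}

\section{Nonlinear analysis}\label{s:nl}
We first show that $\cC V$ solves \eqref{eq:Uint} up to a small error. A stability estimate then yields Theorem~\ref{th:main}.

\subsection{Consistency and sorting of gauge parameters}

\begin{prop}\label{p:cons}
Let $V=(V_n)$ be a family satisfying \eqref{eq:p1}--\eqref{eq:p3} on $[0,T_1]$. Let $N=(N_n)$ be built from $V$ as in \eqref{eq:Vint}. Then, for $T\le T_1$,
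\[
\Big\|\int_0^TS(T-s)\cN(s,\cC V(s))\,ds-\cC\int_0^TS_0(T-s)N(s)\,ds\Big\|_\cM\le C\delta_\eps .
\]
\end{prop}
\begin{proof}
Fix $j\in J$, and set $Q_n(s):=c_j^\eps(s,n)P_j(V_n(s))$. By \eqref{eq:p1}, we have $\|Q\|_*\le C$. Since the pulses have disjoint supports,
\[
c_j^\eps P_j(\cC V)=\cC Q+\cC E,\quad E_n(y):=\big[c_j^\eps(s,n+\eps y)\vartheta(\eps y)^{j_1+j_2-1}-c_j^\eps(s,n)\big]P_j(V_n(y)).
\]
The bracket is $\cO(\min(1,\eps|y|))$, and its derivatives are bounded. By \eqref{eq:p2} and \eqref{eq:p1},
\[
|\hat E_n|\le C\int\min(1,\eps|y|)\jb y^{-4/3}dy\le C\eps^{1/3},\qquad\jb\eta^4|\hat E_n|\le C .
\]
Thus $\|E\|_*\le C\eps^{1/6}$. From \eqref{eq:SX} and Lemma~\ref{l:comb}, we deduce
\[
\big\|S(T-s)\big(c_j^\eps P_j(\cC V)\big)-\cC S_0(T-s)Q\big\|_\cM\le C\delta_\eps .
\]
This settles the resonant indices.

Now let $\mathfrak g_j\ne1$. We must show that $\cC I$ is small, where
\[
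I_n:=\int_0^Te^{i(\mathfrak g_j-1)s/\eps^2}S_0(T-s)Q_n(s)\,ds .
\]
We have
\[
|\hat I_n(\eta)|=\Big|\int_0^Te^{is\Omega}\hat Q_n(s,\eta)\,ds\Big|,\qquad\Omega:=\frac{\mathfrak g_j-1}{\eps^2}-\frac\kappa{\eta^2}.
\]
This is at most $C\jb\eta^{-2}$ for every $\eta$. For $|\eta|\ge\eps^{1/2}$, we have $|\Omega|\ge\eps^{-2}/C$. By \eqref{eq:p3}, the function $\hat Q_n(\cdot,\eta)$ is uniformly H\"older continuous of order $1/4$. Shifting $s$ by $\pi/|\Omega|$ therefore gives $|\hat I_n(\eta)|\le C|\Omega|^{-1/4}\le C\eps^{1/2}$. By \eqref{eq:c1},
\[
\|\cC I\|_\cM\le C\eps^{1/2}+C\int\min(\eps^{1/2},\jb\eta^{-2})\,d\eta\le C\eps^{1/4}.\qedhere
\]
\end{proof}

\subsection{Stability}
Since every $P_j$ has degree at least two, each term of $P_j(U)-P_j(W)$ is the product of $U-W$, or of its conjugate, with at least one more factor. We measure that factor in $X$. By \eqref{eq:prod},
\begin{align}
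\|\cN(s,U)\|_X&\le C(\|U\|_\cM)\,\|U\|_X,\label{eq:n1}\\
\|\cN(s,U)-\cN(s,W)\|_X&\le C(\|U\|_X,\|W\|_X)\,\|U-W\|_\cM .\label{eq:n2}
\end{align}
The right-hand side of \eqref{eq:n2} involves only the $\cM$ norm of the difference. This is why errors need to be small only in $\cM$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Assume (i), and set $W:=\cC V$. By Lemmas~\ref{l:prof} and~\ref{l:comb}, we have $\|W\|_X\le C$. By Propositions~\ref{p:lin} and~\ref{p:cons},
\[
\Big\|W(T)-U^\lin(T)-\int_0^TS(T-s)\cN(s,W(s))\,ds\Big\|_\cM\le C\delta_\eps .
\]
The function $\|U-W\|_\cM$ is continuous in time and vanishes at $T=0$. Let $[0,T_2]\subset[0,T_1]$ be an interval on which $U$ exists and $\|U-W\|_\cM\le1$. On this interval $\|U\|_\cM\le C$. So \eqref{eq:SX}, \eqref{eq:n1}, Proposition~\ref{p:lin} and Gronwall's lemma give $\|U\|_X\le C$. Then \eqref{eq:SX} and \eqref{eq:n2} give
\[
\|(U-W)(T)\|_\cM\le C\delta_\eps+C\int_0^T\|(U-W)(s)\|_\cM\,ds .
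\]
Hence, with a constant independent of $T_2$,
\begin{equation}\label{eq:UW}
\|U-\cC V\|_\infty\le\|U-\cC V\|_\cM\le C\delta_\eps .
\end{equation}
For small $\eps$, the right-hand side is less than $1/2$. By continuity and the continuation criterion, $U$ exists on $[0,T_1]$ and satisfies \eqref{eq:UW} there.

The bound $|U|\le R+1$ and the two statements on interferences follow from \eqref{eq:UW} and \eqref{eq:p2}. So does \eqref{eq:main}, because
\[
\sum_{n\in\ZZ_\eps}(1-\vartheta(z-n))\Big|V_n\Big(T,\frac{z-n}\eps\Big)\Big|\le C\eps^{2/3}\sum_{n\in\ZZ_\eps}\jb{z-n}^{-2/3}\le C\eps^{1/3}.
\]

Now assume (ii), and suppose that (i) fails with the bound $R+1$. There are finitely many profiles, and each can be continued while it is bounded. So there is a first time $T_2\le T_1$ at which $\max_n\|V_n(T_2)\|_\infty=R+1$. Apply the first part of the proof on $[0,T_2]$, with the bound $R+1$. For $|y|\le1/(4\eps)$, \eqref{eq:UW} gives
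\[
|V_n(T_2,y)|=|\cC V(T_2,n+\eps y)|\le R+C\delta_\eps .
\]
For $|y|\ge1/(4\eps)$, \eqref{eq:p2} gives $|V_n(T_2,y)|\le C\eps^{2/3}$. For small $\eps$, this contradicts the choice of $T_2$. Thus (i) holds with $R+1$, and the first part applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By definition, $U^{(1)}-U^\lin=\int_0^TS(T-s)\cN(s,U^\lin)\,ds$. By Proposition~\ref{p:lin}, \eqref{eq:SX} and \eqref{eq:n2}, we may replace $U^\lin$ by $\cC V^\lin$ in this integral, up to $\cO(\delta_\eps)$ in $\cM$. Proposition~\ref{p:cons} then gives
\[
U^{(1)}-U^\lin=\cC Z+\cO(\delta_\eps),\qquad Z_n:=\sum_{j\in J_\res}\int_0^Tc_j^\eps(s,n)S_0(T-s)P_j(V_n^\lin(s))\,ds .
\]
Inserting $V_n^\lin(s,y)=\int_0^sb_n(\sigma,s)e^{-i\sigma y}d\sigma$ and taking $y=0$ gives the stated formula. The convolution estimate used for \eqref{eq:p2} gives $|Z_n|\le C\jb y^{-2/3}$, which proves the last assertion.
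\end{proof}

\section{The life span of the profiles}\label{s:life}
The three parts of Theorem~\ref{th:life} are proved in turn. We drop the index $n$.

\subsection{Small or nonresonant interactions}
The norm $\|V\|_{\mathcal A}:=(2\pi)^{-1}\|\hat V\|_1$ dominates $\|V\|_\infty$. It is submultiplicative, and it is invariant under conjugation and under $S_0$. We have $\|V^\lin\|_{\mathcal A}\le\alpha$. As long as $\|V\|_{\mathcal A}\le R$, the formula \eqref{eq:Vint} gives
\[
\|V-V^\lin\|_{\mathcal A}\le\sum_{j\in J_\res}\beta_jR^{j_1+j_2}<R-\alpha .
\]
By continuity, $\|V\|_{\mathcal A}<R$ on $[0,T_0]$, which is (i). If all the $\beta_j$, $j\in J_\res$, tend to zero, take $R=1+\sup_\eps\alpha$. This is finite by Lemma~\ref{l:B}. The last display, \eqref{eq:UW} and Proposition~\ref{p:lin} then give the bound on $U-U^\lin$. This proves (1).

\subsection{The Kerr nonlinearity}
Here $N=c(T)|V|^2V$, with $c$ bounded and $\re c\le0$. The source is not square integrable, so the $L^2$ bound requires an argument. In this subsection, the constants depend only on $T_0$, $\kappa$, $\sup|c|$ and $\|A\|_{C^1}$. All times are taken in $[0,T_0]$ and in the interval of existence.

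\begin{lem}\label{l:mass}
There exists $h_0\in(0,1]$ with the following property. If $Q\ge1$ and $\|V(T')\|_2^2\le Q$, then $\|V(T)\|_2^2\le Q+1$ for $T'\le T\le T'+h_0/Q$.
\end{lem}
\begin{proof}
Put $h=h_0/Q$. Let $I=[T',T'']$ be an interval of length at most $h$ on which $\|V\|_2^2\le2Q$. By continuity, it suffices to show that $\|V\|_2^2\le Q+1/2$ on $I$. Set
\[
G(T):=\int_{T'}^TN(s)\,ds,\qquad\Gamma:=\sup_I\|G\|_1<\infty,\qquad Y:=Y_{T'} .
\]
By \eqref{eq:restart} and an integration by parts in $s$, we have $V=V(T')+G+F$, where
\[
F(T)=k_{T-T'}*V(T')+Y(T)+\int_{T'}^T(\partial_tk)_{T-s}*G(s)\,ds .
\]
Lemma~\ref{l:ker} gives $\sup_I\|F\|_\infty\le C(Q^{1/2}+\Gamma)$.

For fixed $y$, the function $Z:=V(T')+G$ solves $\partial_TZ=c|V|^2(Z+F)$. We regard this as a linear equation for $Z$. Let $m(y):=\int_I|V|^2ds$, so that $\|m\|_1\le2h_0$. For $\re w\le0$, we have $|e^w|\le1$ and $|e^w-1|\le(2|w|)^{1/2}$. Variation of constants therefore gives
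\[
|G|=|Z-V(T')|\le Cm^{1/2}|V(T')|+Cm\sup_I\|F\|_\infty .
\]
Integrating in $y$, we get $\Gamma\le C(h_0Q)^{1/2}+Ch_0(Q^{1/2}+\Gamma)$. For small $h_0$, this implies $\Gamma\le C(h_0Q)^{1/2}$.

Now $V-Y$ solves the equation with the forcing $N$ only. Since $S_0$ is unitary and $\re\int N\bar V\,dy\le0$,
\[
\|(V-Y)(T)\|_2^2\le Q+2\Big|\int_{T'}^T\!\!\int N\bar Y\,dy\,ds\Big| .
\]
Write $N=\partial_sG$ and integrate by parts in $s$. By Lemma~\ref{l:ker}, we have $\int_I\|\partial_sY\|_\infty ds\le Ch^{1/2}$. So the last term is at most $Ch^{1/2}\Gamma\le Ch_0$. Since $\|Y\|_2\le Ch^{1/2}$, we obtain
\[
\|V(T)\|_2^2\le\big((Q+Ch_0)^{1/2}+C(h_0/Q)^{1/2}\big)^2\le Q+Ch_0^{1/2}.
\]
It remains to choose $h_0$ small enough.
\end{proof}

Apply the lemma successively with $Q=1,2,3,\dots$ Since the harmonic series diverges, we get $\|V\|_2\le C$ up to the time $T_0$.

Next, write $V=\int_0^TN\,ds+F$, with $F=V^\lin+\int_0^Tk_{T-s}*N(s)\,ds$. By Lemma~\ref{l:ker}, for each $y$ the function $F$ is absolutely continuous in $T$, and
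\[
|\partial_TF|\le CT^{-1/2}+C\int_0^T(T-s)^{-1/2}\|N(s)\|_1\,ds .
\]
We have $\partial_TV=c|V|^2V+\partial_TF$ with $\re c\le0$, and $\|N\|_1\le C\|V\|_2^2\|V\|_\infty$. Hence
\[
|V(T,y)|\le\int_0^T|\partial_sF|\,ds\le C+C\int_0^T\|V(s)\|_\infty\,ds .
\]
Gronwall's lemma bounds $V$, and the continuation criterion proves (2).

\subsection{The quadratic nonlinearity}
Set $c(T):=\chi(3-2T)$ and $\Theta(T):=\int_0^Tc$. Choose $1<T_-<3/2<T_+<2$ such that $c=1$ on $[T_-,T_+]$. Choose a nonnegative $A\in C_c^\infty((\frac12,1))$ with $\Theta(3/2)\int A=1$.

\begin{lem}\label{l:blow}
If $|\kappa|+|\beta-1|$ is small enough, the solution of
\[
\partial_TV-i\kappa D_y^{-2}V=\beta A(T)e^{-iTy}+c(T)V^2,\qquad V_{|T=0}=0,
\]
does not exist on the whole interval $[0,T_+]$.
\end{lem}
\begin{proof}
Suppose that it exists on $[0,T_+]$ for a sequence $(\kappa,\beta)\to(0,1)$. Let $\mathbb H$ be the closed subalgebra of $H^1$ made of the functions with spectrum in $(-\infty,-\frac12]$. The operator $D_y^{-2}$ is bounded on $\mathbb H$. Each element of $\mathbb H$ extends to a bounded holomorphic function on $\{\operatorname{Im}y<0\}$, with the same supremum.

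The solution takes its values in $\mathbb H$, and $V(1)$ converges to $\Phi(y):=\int A(\sigma)e^{-i\sigma y}d\sigma$. For $T\ge1$, the equation is an ordinary differential equation in $\mathbb H$. Since $\Theta(T_-)\|\Phi\|_\infty<1$, continuous dependence on parameters gives
\begin{equation}\label{eq:Tm}
V(T_-)\longrightarrow\frac\Phi{1-\Theta(T_-)\Phi}\quad\text{in }\mathbb H .
\end{equation}
On $[T_-,T_+]$, we use the classical linearization of the Riccati equation. Set
\[
\Lambda:=\int_{T_-}^TV\,ds,\qquad F:=i\kappa D_y^{-2}\Lambda,\qquad\tau:=e^{-\Lambda},\qquad q:=(F-V)\tau .
\]
From $\partial_TV=\partial_TF+V^2$, we obtain
\begin{equation}\label{eq:tau}
\partial_T\tau=q-F\tau,\qquad\partial_Tq=F(q-F\tau),\qquad(\tau,q)_{|T=T_-}=(1,-V(T_-)).
\end{equation}

As long as $\|F\|_\infty\le1$, the system \eqref{eq:tau} gives $|\tau|\le C$. This means that $H:=\Lambda+\bar\Lambda+C_0\ge0$ for some constant $C_0$. Take a Schwartz function $\rho\ge0$ with $\rho(0)>0$ and with spectrum in $(-\frac12,\frac12)$. Then $\rho*H=C_0\int\rho$, and therefore $\int_y^{y+1}H\le C$ for all $y$.

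Let $b(\eta)$ be a smooth function, equal to $\eta^{-2}$ for $\eta\le-\frac12$ and to $0$ for $\eta\ge-\frac14$. Then $D_y^{-2}\Lambda=b(D_y)H$. Since $b$ and $b''$ are integrable, the kernel of $b(D_y)$ is $\cO(\jb y^{-2})$. It follows that $\|F\|_\infty\le C|\kappa|$. As $F(T_-)=0$, a continuity argument shows that this bound holds on all of $[T_-,T_+]$ when $\kappa$ is small.

Now \eqref{eq:Tm} and \eqref{eq:tau} give
\[
\tau(T_+)=1-(T_+-T_-)V(T_-)+\cO(|\kappa|)\longrightarrow\frac{1-\Theta(T_+)\Phi}{1-\Theta(T_-)\Phi}.
\]
The convergence is uniform on $\RR$, hence on the lower half-plane. The functions $\tau(T_+)=e^{-\Lambda(T_+)}$ have no zero there. However, when $\zeta$ runs over $(0,\infty)$, the value $\Phi(-i\zeta)$ decreases from $1/\Theta(3/2)$ to $0$. So the limit has a zero and does not vanish identically. This contradicts Hurwitz's theorem.
\end{proof}

To prove (3), take $a_m=0$ for $m\ne1$, and
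\[
a_1(T,t,x)=\sqrt{\pi\gamma}\;\cT^{-2}A(T/\cT)\,\chi(x/r)\,\chi_1(t).
\]
Here $r<\gamma/2$, and $\chi_1$ is smooth, equal to $0$ for $t\le1$ and to $1$ for $t\ge2$. Along $\eps=\gamma/(2\pi k)$, the formulas \eqref{eq:B} and \eqref{eq:An} give $A_0(T)=\beta_\eps\cT^{-2}A(T/\cT)$ with $\beta_\eps\to1$. The function $\cT V_0(\cT T,y/\cT)$ solves the equation of Lemma~\ref{l:blow}, with parameters $\kappa/\cT$ and $\beta_\eps$. For large $\cT$ and small $\eps$, the profile $V_0$ thus ceases to exist before the time $2\cT$. By Theorem~\ref{th:main}, for every $R$, condition (ii) fails with $T_1=2\cT$ as soon as $\eps$ is small enough. If $U$ ceases to exist before $2\cT$, it is unbounded by the continuation criterion. Otherwise its supremum exceeds $R$. This proves (3).

\begin{rem}[What is not claimed]
The exponent $1/10$ in $\delta_\eps$ has not been optimized. Part {\rm(3)} of Theorem~\ref{th:life} shows that the amplitude leaves the scale $u=\cO(\eps)$. It does not assert blow-up for a fixed $\eps$.
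\end{rem}

\end{document}
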